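\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\del}{\setminus}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\newenvironment{subproof}{\begin{proof}[Subproof:]}{\end{proof}}

\begin{document}

\title[Superlinear critical number]{$I_s$-free and triangle-free binary matroids with superlinear critical number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of points of $\PG(n-1,2)$ is \emph{triangle-free} if it contains no line. We construct a triangle-free set that meets every flat of dimension greater than $Cn^{2/3}\log n$.

It follows that a triangle-free binary matroid with no independent flat of rank $s$ can have critical number $\Omega((s/\log s)^{3/2})$, and that the off-diagonal Ramsey number $R(2,s)$ for binary projective geometries is $\Omega((s/\log s)^{3/2})$. The previous lower bound for $R(2,s)$ was linear. We also improve on Hamming balls in Green's problem about subspaces of sumsets, and show that triangle-free binary matroids with no induced circuit of length greater than five have unbounded critical number.
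\end{abstract}

\maketitle

\section{Introduction}

This paper constructs triangle-free binary matroids whose critical number is almost equal to their dimension, and is far larger than the rank of any of their independent flats. We follow the conventions of Nelson and Nomoto [\ref{nn4}], in which a matroid comes with an ambient projective geometry.

Thus a \emph{matroid} $M=(E,G)$ consists of a geometry $G\cong\PG(n-1,2)$ and a set $E$ of its points, and $n$ is its \emph{dimension}. Subgeometries of $G$ are \emph{flats}, and flats of dimension two are \emph{triangles}. Each flat $F$ gives an \emph{induced restriction} $(E\cap F,F)$, and $M$ is \emph{$N$-free} when none of these is isomorphic to $N$. It is \emph{triangle-free} when no triangle lies in $E$. The matroid $I_s$ is a basis of an $s$-dimensional geometry, and $M^c$ denotes $(G\del E,G)$.

Let $\omega(M)$ be the largest dimension of a flat contained in $E$, and let $\alpha(M)=\omega(M^c)$ be the largest dimension of a flat disjoint from $E$. The \emph{critical number} is $\chi(M)=n-\alpha(M)$, and $M$ is \emph{affine} if $\chi(M)\le 1$. Logarithms are to base two. Our main result is the following.

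\begin{theorem}\label{main_intro}
There is a constant $C$ such that, for every $n\ge 2$, some $n$-dimensional triangle-free matroid $M$ satisfies
\[ \alpha(M)\le Cn^{2/3}\log n. \]
\end{theorem}

These matroids have $\chi(M)=n-o(n)$. The usual analogy with graphs predicts something different. Critical number corresponds to the logarithm of chromatic number, and a triangle-free graph on $2^n$ vertices has chromatic number $O(2^{n/2})$. Choosing points at random and deleting one from each triangle also reaches only $\chi(M)\approx n/2$.

Our motivation is a conjecture of Bonamy, Kardo\v{s}, Kelly, Nelson and Postle.

\begin{conjecture}[{[\ref{bkknp}]}]\label{conj}
For each $s$ there is an integer $f(s)$ such that $\chi(M)\le f(s)$ whenever $M$ is $I_s$-free and triangle-free.
\end{conjecture}

They showed that one may take $f(3)=1$, and the structure theorem of [\ref{nn4}] gives $f(4)=2$. Nelson and Nomoto [\ref{nn1}] also proved the analogous statement in which $I_s$ is replaced by the $s$-dimensional matroid with one element. Both excluded matroids are affine, so the first part of the next result shows that neither bound can be linear in $s$. For the second part, let $R(2,s)$ be the least $n$ such that every $n$-dimensional triangle-free matroid has $\alpha\ge s$.

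\begin{corollary}\label{consequences}
There is a constant $c>0$ such that the following hold for all sufficiently large $s$.
\begin{enumerate}
\item Some triangle-free matroid $M$ with no $s$-dimensional affine induced restriction has $\chi(M)\ge c(s/\log s)^{3/2}$. In particular, this matroid is $I_s$-free.
\item $R(2,s)\ge c(s/\log s)^{3/2}$.
\item Some $I_3$-free matroid $M$ with a triangle-free complement has $\omega(M)\le s$ and $\chi(M)\ge c(s/\log s)^{3/2}$.
\end{enumerate}
\end{corollary}

The number $R(2,s)$ is the geometric counterpart of the graph Ramsey number $R(3,s)$, and is finite by the theorem of Graham, Leeb and Rothschild [\ref{glr}]. It governs the bounds on $\chi$ in terms of $\omega$ that Nelson and Nomoto [\ref{nn3}] obtained for classes of $I_3$-free matroids. They proved that $R(2,s)\le (s+1)2^s$. Frederickson and Yepremyan [\ref{fy}] reduced the base of the exponential, and Hunter and Pohoata [\ref{hp}] proved that $R(2,s)=O(s^7)$ using the methods of Kelley and Meka [\ref{km}]. To our knowledge, the best previous lower bound was the linear one given by probabilistic arguments (see [\ref{fy}]). We prove no upper bounds here, and we do not know whether $3/2$ is the correct exponent.

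The upper bounds for $R(2,s)$ come from a problem of Green [\ref{green}]: how large a subspace must $A+A$ contain if $A\subseteq\bF_2^n$ has density $2^{-d}$? The best construction recorded in [\ref{hp}] is a Hamming ball, which forces codimension of order $\sqrt{dn}$. A simple form of our construction replaces $\sqrt d$ by $d$.

\begin{theorem}\label{sumsets}
Let $2\le d\le n$ be integers.
\begin{enumerate}
\item There is a set $A\subseteq\bF_2^n$ with $|A|\ge 2^{n-d}$ such that every affine subspace in $A+A$ has dimension less than $1200(n/d)^2$.
\item If $d\le\sqrt n$, there is a set $A\subseteq\bF_2^n$ with $|A|\ge 2^{n-d}$ such that every affine subspace in $A+A$ has codimension greater than $d\sqrt n/100$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{main_intro} has two parts. We first divide a set of coordinates into $K$ blocks of size $m$, and take the vectors that are nearly all ones on one block and have a clear majority of zeros on all the others. This set is triangle-free. Ignoring logarithms, its density is $2^{-O(K+m)}$, but about $K\sqrt m$ linear equations are needed to avoid it. We then pass to a random space of dimension about $K\sqrt m$. The difficulty is to control every subspace of dimension about $K+m$ at once. We do this by showing that the functions with few Fourier terms used in our argument cannot distinguish such a subspace from one of small codimension.

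Several ingredients are borrowed. A single block is the finite-field version [\ref{green}] of Ruzsa's niveau set [\ref{ruzsa}], and Geelen and Nelson [\ref{gn}] used such sets to construct dense triangle-free matroids of large critical number. Croot, Ruzsa and Schoen [\ref{crs}] built sparse sets of integers whose sumsets contain no long progression from Ruzsa's example, which is close in spirit to the first part of Theorem \ref{sumsets}. We also use the positivity behind Griffiths' inequalities [\ref{griffiths}], and the method of sandwiching polynomials (see [\ref{bazzi}]).

Finally, we consider induced circuits. One of length at least $s+2$ contains an induced $I_s$, and triangle-free graphs with no long induced cycle have bounded chromatic number (see [\ref{css}]). It is therefore natural to ask whether Conjecture \ref{conj} holds under the weaker hypothesis that there is no long induced circuit. It does not.

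\begin{theorem}\label{holes}
For every odd $\ell\ge5$, there are triangle-free matroids of arbitrarily large critical number in which every induced circuit has length $4$ or $\ell$.
\end{theorem}

\section{Preliminaries}

\subsection*{Flats and subspaces}
We identify $G$ with the nonzero vectors of a binary vector space, so flats correspond to subspaces. Write $\cl(X)$ for the smallest flat containing $X$. The critical number of $(E,G)$ is the least $c$ for which some linear map to $\bF_2^c$ is nonzero on every element of $E$. For $1\le t\le n$, the number of $t$-dimensional subspaces of $\bF_2^n$ is less than $2^{nt}$, and by duality it is also at most $2^{n(n-t)}$.

Let $\Omega$ be a finite set. We identify subsets of $\Omega$ with vectors of $\bF_2^\Omega$, and write $|x|$ for the number of ones in $x$. A $u$-dimensional subspace $U$ of $\bF_2^\Omega$ has an \emph{information set}, that is, a set $Y$ of $u$ coordinates such that restriction to $Y$ maps $U$ bijectively to $\bF_2^Y$. In particular, every translate of $U$ contains a vector $x$ with $|x|\ge u$.

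\subsection*{Characters}
For $T\subseteq\Omega$ and $x\in\bF_2^\Omega$, let
\[ \psi_T(x)=\prod_{v\in T}(-1)^{x(v)} \qquad\text{and}\qquad \sigma_T(x)=\sum_{v\in T}(-1)^{x(v)}. \]
Every real function of the coordinates in a set $Y$ is a linear combination of the $\psi_T$ with $T\subseteq Y$. Write $\bE_U$ for the average over a subspace $U$. Then $\bE_U\psi_T$ is $1$ if $T\in U^\perp$, and is $0$ otherwise. This has the following standard consequence.

\begin{lemma}\label{positivity}
If $U$ is a subspace of $\bF_2^\Omega$, $\beta>0$ and $Y'\subseteq Y\subseteq\Omega$, then
\[ \bE_U\, e^{\beta\sigma_Y}\ge(\cosh\beta)^{|Y\del Y'|}\,\bE_U\, e^{\beta\sigma_{Y'}}. \]
In particular, $\bE_U\, e^{\beta\sigma_Y}\ge1$.
\end{lemma}

\begin{proof}
Expanding $e^{\beta\sigma_Y}=\prod_{v\in Y}(\cosh\beta+\psi_{\{v\}}\sinh\beta)$ gives
\[ \bE_U\, e^{\beta\sigma_Y}=(\cosh\beta)^{|Y|}\sum_{T\subseteq Y,\ T\in U^\perp}(\tanh\beta)^{|T|}. \]
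The terms are positive, and the sum for $Y$ includes all the terms of the sum for $Y'$. For the last statement, take $Y'=\varnothing$.
\end{proof}

\subsection*{Random linear maps}
The \emph{rank} of a family of subsets of $\Omega$ is the dimension of its span in $\bF_2^\Omega$.

\begin{lemma}\label{random}
Let $\cT$ be a family of subsets of $\Omega$, let $X$ be a $t$-dimensional subspace of $\bF_2^n$, and let $\rho$ be a positive integer. If $L\colon\bF_2^n\to\bF_2^\Omega$ is a uniformly random linear map, then $\cT\cap L(X)^\perp$ has rank at least $\rho$ with probability at most $(|\cT|2^{-t})^\rho$.
\end{lemma}

\begin{proof}
Fix linearly independent $T_1,\dotsc,T_\rho\in\cT$. The images under $L$ of a basis of $X$ are $t$ independent uniform vectors, and each is orthogonal to all the $T_i$ with probability $2^{-\rho}$. Now sum over the at most $|\cT|^\rho$ choices of the $T_i$.
\end{proof}

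\subsection*{The exponential function}
We use the inequalities $\cosh z\le e^{z^2/2}$ for real $z$, and $\cosh z\ge 1+z^2/2\ge e^{z^2/3}$ for $|z|\le1$. Let $p_k(z)=\sum_{i=0}^k z^i/i!$.

\begin{lemma}\label{taylor}
If $k\ge2$ is even and $z$ is real, then $p_k(z)>0$ and $|e^z-p_k(z)|\le 2^{-k}e^{2|z|}$.
\end{lemma}

\begin{proof}
The polynomial $p_k$ attains its minimum at some $z_0$, where $p_{k-1}(z_0)=p_k'(z_0)=0$. Hence $z_0\ne0$ and $p_k(z_0)=z_0^k/k!>0$. Also $\sum_{i>k}|z|^i/i!\le2^{-k}\sum_{i>k}|2z|^i/i!\le 2^{-k}e^{2|z|}$.
\end{proof}

\section{Sumsets}

This section proves Theorem \ref{sumsets}. It is not needed for the main result, but it shows the main idea in a simple setting: one block costs only a constant factor in density, yet imposes about $\sqrt m$ equations on a subspace.

\begin{lemma}\label{sumset_lemma}
Let $K,m,t,n$ be positive integers with $m$ odd and $m<t\le n$. If
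\[ K\sqrt m\,(t-m)\ge4n\min(t,n-t), \]
then there is a set $A\subseteq\bF_2^n$ with $|A|\ge4^{-K}2^n$ such that $A+A$ contains no $t$-dimensional affine subspace.
\end{lemma}

\begin{proof}
Let $h=\lfloor\sqrt m/4\rfloor$ and $Q=\{y\in\bF_2^m : |y|\le(m-1)/2-h\}$. Each binomial coefficient $\binom mi$ is at most $2^m/\sqrt m$, so $Q$ has density at least $1/2-h/\sqrt m\ge1/4$. Let $\rho=2h+1$, and note that $\rho>\sqrt m/4$. Every $y\in Q+Q$ has $|y|\le m-\rho$, so every affine subspace in $Q+Q$ has codimension at least $\rho$.

Choose linear maps $L_1,\dotsc,L_K\colon\bF_2^n\to\bF_2^m$ uniformly and independently, and fix a $t$-dimensional subspace $X$. Apply Lemma \ref{random} with $\cT$ the family of all subsets. The probability that every $L_j(X)$ has codimension at least $\rho$ is at most
\[ 2^{-K\rho(t-m)}<2^{-n\min(t,n-t)}. \]
We may therefore fix the maps so that this happens for no $X$.

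By averaging, there are $y_1,\dotsc,y_K\in\bF_2^m$ for which the set
\[ A=\{x : L_j(x)\in y_j+Q\text{ for all }j\} \]
has density at least $4^{-K}$. If $A+A$ contained a translate of a $t$-dimensional subspace $X$, then $Q+Q$ would contain a translate of every $L_j(X)$, contrary to the choice of the maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sumsets}]
Let $K=\lfloor d/2\rfloor$, so that $K\ge d/3$ and $4^{-K}\ge2^{-d}$.

For the first part, let $m$ be the least odd integer with $m\ge(24n/d)^2$, and let $t=2m$. Then $t\le1200(n/d)^2$. If $t>n$, take $A=\bF_2^n$. Otherwise $K\sqrt m\,(t-m)\ge8nm=4nt$, and Lemma \ref{sumset_lemma} applies.

For the second part, note that $n\ge4$. Let $m$ be the largest odd integer with $m\le n/2$, so that $m\ge n/5$. Let $t=n-\lfloor d\sqrt n/100\rfloor$. Then $t-m\ge0.49n$, and
\[ K\sqrt m\,(t-m)\ge0.07\,dn^{3/2}\ge4n(n-t). \]
Again Lemma \ref{sumset_lemma} applies.
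\end{proof}

\section{The block matroid}\label{block_section}

Throughout this section we fix an integer $a\ge12$, and set
\begin{gather*}
\lambda=\lceil\log a\rceil,\qquad r=\lambda a,\qquad m=\lambda a^2,\\
K=\lceil2a^2/\lambda\rceil,\qquad \beta=12/a,\qquad k=1500a^2.
\end{gather*}
We will use that $3r<m$, $\beta\le1$ and $\lambda\ge4$, and that
\begin{equation}\label{parameters}
2a^2\le K\lambda\le3a^2,\qquad K\le a^2\le4^\lambda.
\end{equation}

Let $\Omega$ be the disjoint union of \emph{blocks} $\Omega_1,\dotsc,\Omega_K$, each of size $m$. For $x\in\bF_2^\Omega$, write $x_j$ for the restriction of $x$ to $\Omega_j$, and write $\sigma_j(x)$ for $\sigma_{\Omega_j}(x)=m-2|x_j|$. We say that $x_j$ is \emph{heavy} if $|x_j|\ge m-r$, and \emph{light} if $|x_j|<(m-r)/2$. So $x_j$ is light exactly when $\sigma_j(x)>r$.

Let $E_0$ be the set of vectors $x$ for which one of $x_1,\dotsc,x_K$ is heavy and all the others are light. Note that $0\notin E_0$.

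\begin{lemma}\label{sumfree}
There are no $x,y,z\in E_0$, distinct or otherwise, with $x+y+z=0$.
\end{lemma}

\begin{proof}
Suppose there are. If $x,y,z$ are heavy on the same block, then, as $3r<m$, all three equal $1$ in some coordinate of that block. This is impossible. Otherwise one of them, say $z$, is heavy on a block $\Omega_i$ on which the other two are light. Then $m-r\le|z_i|\le|x_i|+|y_i|<m-r$, a contradiction.
\end{proof}

Next we show that fewer than $Kr$ equations cannot prevent every block from being heavy. In fact, one block can be made heavy while the others stay close to zero.

\begin{lemma}\label{heavy}
If $U$ is a subspace of $\bF_2^\Omega$ of codimension less than $Kr$, then there exist $b\in U$ and an index $i$ such that $b_i$ is heavy and $|b_j|\le r$ for all $j\ne i$.
\end{lemma}

\begin{proof}
Associate with each $v\in\Omega$ the image of the unit vector $\{v\}$ in the quotient $\bF_2^\Omega/U$. Choose $I\subseteq\Omega$ maximal such that the images of its elements are linearly independent and $|I\cap\Omega_j|\le r$ for all $j$. Since $|I|<Kr$, there is an $i$ with $|I\cap\Omega_i|<r$. By maximality, the image of each $v\in\Omega_i$ is spanned by the images of the elements of $I$, and hence so is their sum. Thus the symmetric difference $b=\Omega_i\,\triangle\,J$ belongs to $U$ for some $J\subseteq I$. As $J$ has at most $r$ elements in each block, $b$ is as required.
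\end{proof}

Let $\cT$ be the family of sets $T\subseteq\Omega$ that have at most $k$ elements outside the union of some two blocks. Call a real function on $\bF_2^\Omega$ \emph{local} if it is a linear combination of the characters $\psi_T$ with $T\in\cT$. Translating the argument only changes the signs of characters, so a translate of a local function is local.

By (\ref{parameters}) we have $K^2\le2^{4\lambda}$ and $Km+1\le3a^4+1\le2^{5\lambda}$. Therefore
\begin{equation}\label{size}
|\cT|\le K^2\,4^m(Km+1)^k\le2^{4\lambda+2m+7500m}\le2^{8000m}.
\end{equation}

The next lemma is the main step. It says that $E_0$ meets every subspace of small codimension, and that a local function witnesses this.

\begin{lemma}\label{witness}
If $U$ is a subspace of $\bF_2^\Omega$ of codimension less than $Kr$, then there is a local function $\Phi$ such that $\bE_U\Phi>0$, and $\Phi(x)\le0$ for all $x\in\bF_2^\Omega\del E_0$.
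\end{lemma}

\begin{proof}
Take $b$ and $i$ from Lemma \ref{heavy}. Let $Y=\Omega\del\Omega_i$ and $U_0=\{y\in U : y_i=0\}$. For $y\in\bF_2^\Omega$, define
\[ g(y)=1-|\{j\ne i : \sigma_j(y)\le3r\}|. \]
Then $|g|\le K\le a^2$, and $g(y)>0$ only if $\sigma_j(y)>3r$ for all $j\ne i$. We first show that $g$ is positive on average once $U_0$ is weighted towards vectors with many zeros.

\begin{claim}\label{claim_main}
$\bE_{U_0}\big[g\,e^{\beta\sigma_Y}\big]\ge1/2$.
\end{claim}

\begin{subproof}
Let $Z=\bE_{U_0}e^{\beta\sigma_Y}$, so $Z\ge1$ by Lemma \ref{positivity}. Fix $j\ne i$. The indicator function of the event $\sigma_j\le3r$ is at most $e^{3\beta r-\beta\sigma_j}$. Applying Lemma \ref{positivity} with $Y'=Y\del\Omega_j$, we obtain
\begin{align*}
\bE_{U_0}\big[\mathbf 1_{\sigma_j\le3r}\,e^{\beta\sigma_Y}\big]
&\le e^{3\beta r}\,\bE_{U_0}e^{\beta\sigma_{Y'}}\\
&\le e^{3\beta r}(\cosh\beta)^{-m}Z\\
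&\le e^{3\beta r-\beta^2m/3}Z=e^{-12\lambda}Z,
\end{align*}
where we used $3\beta r=36\lambda$ and $\beta^2m=144\lambda$. Summing over $j$ shows that the average in the claim is at least $(1-Ke^{-12\lambda})Z$. This is at least $1/2$ because $K\le4^\lambda$.
\end{subproof}

The weight $e^{\beta\sigma_Y}$ is not local. The following estimate allows us to replace it by a Taylor polynomial.

\begin{claim}\label{claim_tail}
$\bE_{U_0}e^{2\beta|\sigma_Y|}\le2e^{936a^2}$.
\end{claim}

\begin{subproof}
Regarded as a subspace of $\bF_2^Y$, the space $U_0$ has codimension less than $Kr$. So it has an information set $Y_0\subseteq Y$ with $|Y\del Y_0|<Kr$. Then $|\sigma_Y|\le|\sigma_{Y_0}|+Kr$, and on $U_0$ the function $\sigma_{Y_0}$ is a sum of at most $Km$ independent uniform signs. Hence
\[ \bE_{U_0}e^{2\beta|\sigma_Y|}\le2e^{2\beta Kr}(\cosh2\beta)^{Km}\le2e^{2\beta Kr+2\beta^2Km}=2e^{312K\lambda}. \]
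The claim follows from (\ref{parameters}).
\end{subproof}

Combining the two claims with Lemma \ref{taylor} and the inequality $2^{1500}>e^{1000}$ gives
\begin{equation}\label{positive}
\bE_{U_0}\big[g\,p_k(\beta\sigma_Y)\big]\ge\tfrac12-a^2\cdot2^{-k}\cdot2e^{936a^2}\ge\tfrac12-2a^2e^{-64a^2}>0.
\end{equation}
Now define
\[ \Phi_0(y)=\mathbf 1_{y_i=0}\;g(y)\,p_k(\beta\sigma_Y(y)) \qquad\text{and}\qquad \Phi(x)=\Phi_0(x+b). \]

The function $\mathbf 1_{y_i=0}\,g(y)$ is a sum of functions that each depend on at most two blocks, and $p_k(\beta\sigma_Y)$ is a linear combination of characters $\psi_T$ with $|T|\le k$. So $\Phi_0$ is local, and therefore $\Phi$ is local. Since $b\in U$, inequality (\ref{positive}) gives
\[ \bE_U\Phi=\bE_U\Phi_0=\frac{|U_0|}{|U|}\,\bE_{U_0}\big[g\,p_k(\beta\sigma_Y)\big]>0. \]

Finally, suppose that $\Phi(x)>0$, and let $y=x+b$. As $p_k$ is positive, we have $y_i=0$ and $g(y)>0$. So $x_i=b_i$ is heavy, and for each $j\ne i$ we have $\sigma_j(x)\ge\sigma_j(y)-2|b_j|>r$. Thus $x\in E_0$.
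\end{proof}

\section{The main result}

We now restate Theorem \ref{main_intro} in an explicit form. The original statement follows by taking $a=\max(12,\lceil n^{1/3}\rceil)$.

\begin{theorem}\label{main}
For all integers $a\ge12$ and $1\le n\le a^3$, there is an $n$-dimensional triangle-free matroid $M$ with $\alpha(M)<16000a^2\lceil\log a\rceil$.
\end{theorem}

\begin{proof}
We use the notation of Section \ref{block_section}. Let $t=16000m$, which is the bound in the statement. If $t>n$ then the empty matroid will do, so assume that $t\le n$.

\begin{claim}\label{good_map}
There is a linear map $L\colon\bF_2^n\to\bF_2^\Omega$ such that $\cT\cap L(X)^\perp$ has rank less than $Kr$ for every $t$-dimensional subspace $X$ of $\bF_2^n$.
\end{claim}

\begin{subproof}
Choose $L$ uniformly at random. We have $|\cT|\le2^{t/2}$ by (\ref{size}), and $Kr\ge2a^3\ge2n$ by (\ref{parameters}). By Lemma \ref{random}, a given $X$ violates the condition with probability at most $2^{-tKr/2}\le2^{-nt}$. There are fewer than $2^{nt}$ choices of $X$.
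\end{subproof}

Fix such a map, and let $E=L^{-1}(E_0)$. As $0\notin E$, we may regard $E$ as the ground set of an $n$-dimensional matroid $M$. It is triangle-free by Lemma \ref{sumfree}. It remains to show that $E$ meets every $t$-dimensional subspace $X$.

Let $W=L(X)$ and $U=(\cT\cap W^\perp)^\perp$. By \ref{good_map}, the subspace $U$ has codimension less than $Kr$. Let $\Phi$ be the local function that Lemma \ref{witness} provides for $U$. Since $U^\perp$ is the span of $\cT\cap W^\perp$, we have
\[ \cT\cap U^\perp=\cT\cap W^\perp. \]
Hence $\bE_W\psi_T=\bE_U\psi_T$ for every $T\in\cT$, and so $\bE_W\Phi=\bE_U\Phi>0$. Some $w\in W$ therefore has $\Phi(w)>0$, which implies that $w\in E_0$. Any preimage of $w$ in $X$ belongs to $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
Let $C$ be the constant in Theorem \ref{main_intro}, and choose $0<c_0\le1$ with $3Cc_0^{2/3}\le1$. Let $n=\lfloor c_0(s/\log s)^{3/2}\rfloor$, where $s\ge4$ is large enough that $n\ge s$. Since $\log n\le\frac32\log s$, the theorem gives an $n$-dimensional triangle-free matroid $M$ with $\alpha(M)\le s/2\le s-2$.

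An $s$-dimensional affine matroid has $\alpha\ge s-1$, so it is not an induced restriction of $M$. Also $\chi(M)\ge n-s/2\ge n/2$, and $R(2,s)>n$. This proves the first two parts. For the third, the complement of $I_3$ contains a triangle, so $M^c$ is $I_3$-free. It satisfies $\omega(M^c)=\alpha(M)\le s$ and $\chi(M^c)=n-\omega(M)\ge n-1$.
\end{proof}

\section{Induced circuits}

A \emph{circuit} of $M=(E,G)$ is a minimal nonempty subset $C$ of $E$ with sum zero, and its \emph{length} is $|C|$. It is \emph{induced} if $E\cap\cl(C)=C$. A triangle contained in $E$ is an induced circuit of length three, so Theorem \ref{holes} follows from the next statement. The construction is built from doublings, the operation that produces the non-affine matroids in [\ref{nn4}].

\begin{theorem}\label{holes_restated}
For all integers $h\ge2$ and $c\ge1$, there is a matroid with critical number at least $c$ whose induced circuits all have length $4$ or $2h+1$.
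\end{theorem}

\begin{proof}
We use induction on $c$, starting with $I_1$. Suppose that $M$ satisfies the theorem for $c$. Take $h$ copies of $M$, with ground sets $E_1,\dotsc,E_h$ in vector spaces $V_1,\dotsc,V_h$, and take new vectors $w_1,\dotsc,w_h$. In the space $V'=\bigoplus_{i=1}^h(V_i\oplus\langle w_i\rangle)$, let
\[ D_i=E_i\cup(w_i+E_i)\qquad\text{and}\qquad u=w_1+\dots+w_h. \]
Let $M'$ be the matroid in $V'$ with ground set $\{u\}\cup D_1\cup\dots\cup D_h$.

\begin{claim}
$\chi(M')\ge c+1$.
\end{claim}

\begin{subproof}
Let $\varphi\colon V'\to\bF_2^{c'}$ be a linear map that is nonzero on every element of $M'$. Since $\varphi(u)\ne0$, we have $\varphi(w_i)\ne0$ for some $i$. For each $x\in E_i$, both $x$ and $x+w_i$ are elements of $M'$, so $\varphi(x)\notin\{0,\varphi(w_i)\}$. Composing $\varphi$ with the quotient by $\varphi(w_i)$ shows that $c'-1\ge\chi(M)\ge c$.
\end{subproof}

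\begin{claim}
Every induced circuit $C$ of $M'$ has length $4$ or $2h+1$.
\end{claim}

\begin{subproof}
Let $C_i=C\cap D_i$. Since $C$ is induced and $D_i=w_i+D_i$, if $w_i\in\cl(C)$ then $C_i$ is a union of pairs $\{x,x+w_i\}$.

\textbf{Case 1: $u\in C$.} For each $i$, the sum of $C_i$ is $w_i$. So $C_i$ is nonempty and $w_i\in\cl(C)$, and hence $C_i$ contains a pair. One pair from each $C_i$, together with $u$, gives $2h+1$ elements with sum zero. By minimality, these form all of $C$.

\textbf{Case 2: $u\notin C$.} Each $C_i$ has sum zero, so $C=C_i$ for some $i$. If $w_i\in\cl(C)$, then $C$ contains at least two pairs, as $|C|\ge3$. Two pairs have sum zero, so $|C|=4$. If $w_i\notin\cl(C)$, then the projection $\pi\colon V_i\oplus\langle w_i\rangle\to V_i$ is injective on the span of $C$. As $D_i=\pi^{-1}(E_i)$, the set $\pi(C)$ is an induced circuit of a copy of $M$, and so $|C|\in\{4,2h+1\}$.
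\end{subproof}

Thus $M'$ satisfies the theorem for $c+1$.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bazzi}
L. M. J. Bazzi,
Polylogarithmic independence can fool DNF formulas,
SIAM J. Comput. 38 (2009), 2220--2272.

\item\label{bkknp}
M. Bonamy, F. Kardo\v{s}, T. Kelly, P. Nelson, L. Postle,
The structure of binary matroids with no induced claw or Fano plane restriction,
Advances in Combinatorics 2019:1, 17 pp.

\item\label{css}
M. Chudnovsky, A. Scott, P. Seymour,
Induced subgraphs of graphs with large chromatic number. III. Long holes,
Combinatorica 37 (2017), 1057--1072.

\item\label{crs}
E. Croot, I. Z. Ruzsa, T. Schoen,
Arithmetic progressions in sparse sumsets,
in Combinatorial Number Theory, de Gruyter, Berlin (2007), 157--164.

\item\label{fy}
B. Frederickson, L. Yepremyan,
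Vector space Ramsey numbers and weakly Sidorenko affine configurations,
arXiv:2308.13489 (2023).

\item\label{gn}
J. Geelen, P. Nelson,
The critical number of dense triangle-free binary matroids,
J. Combin. Theory Ser. B 116 (2016), 238--249.

\item\label{glr}
R. L. Graham, K. Leeb, B. L. Rothschild,
Ramsey's theorem for a class of categories,
Adv. Math. 8 (1972), 417--433.

\item\label{green}
B. Green,
Finite field models in additive combinatorics,
in Surveys in Combinatorics 2005, Cambridge University Press (2005), 1--27.

\item\label{griffiths}
R. B. Griffiths,
Correlations in Ising ferromagnets. I,
J. Math. Phys. 8 (1967), 478--483.

\item\label{hp}
Z. Hunter, C. Pohoata,
On off-diagonal Ramsey numbers for vector spaces over $\bF_2$,
arXiv:2309.02424 (2023).

\item\label{km}
Z. Kelley, R. Meka,
Strong bounds for 3-progressions,
Proc. 64th IEEE Symposium on Foundations of Computer Science (2023), 933--973.

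\item\label{nn3}
P. Nelson, K. Nomoto,
The structure of claw-free binary matroids,
J. Combin. Theory Ser. B 150 (2021), 76--118.

\item\label{nn4}
P. Nelson, K. Nomoto,
The structure of $I_4$-free and triangle-free binary matroids,
arXiv:2005.00089 (2020).

\item\label{nn1}
P. Nelson, K. Nomoto,
The critical number of $I_{1,t}$-free triangle-free binary matroids,
arXiv:2011.06625 (2020).

\item\label{ruzsa}
I. Z. Ruzsa,
Arithmetic progressions in sumsets,
Acta Arith. 60 (1991), 191--202.

\end{list}

\end{document}
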